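\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage[hidelinks]{hyperref}

\title{Maximal Tilings of Hyperbolic Surfaces by Polygons with Any Number of Sides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\mc}{\mathcal}
\newcommand{\bb}{\mathbb}
\newcommand{\rank}{\operatorname{rank}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
A tiling of a closed hyperbolic surface by congruent $n$-gons, $n\ge 7$, has the maximal number of tiles when it is edge-to-edge with all vertices of degree $3$. Li, Wang, Wu and Yan classified the prototiles for $n=7$. For every $n\ge 7$ and every closed surface, we classify the prototiles that have no three edges of equal length. Besides the isohedral families, there is exactly one more family for each $n$ divisible by $3$. With no assumption on the edges, we prove that the set of all prototiles has dimension $4\lfloor n/3\rfloor-2$, and we find all the families of this dimension. We also classify the heptagons with at least four edge lengths on each non-orientable surface, and construct a two parameter family of heptagons that tile every non-orientable surface of genus $g\ge 4$, including the odd $g$.

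{\em 2020 MR Subject Classification}: 52C20, 05B45, 51M10, 57M12.
\end{abstract}

\section{Overview}

Let $P$ be a simple geodesic $n$-gon in the hyperbolic plane ${\bb H}^2$, with $n\ge 7$. We do not assume convexity. Suppose $f$ copies of $P$ tile a closed connected hyperbolic surface of Euler characteristic $\chi$, with at least three tiles meeting locally at each vertex. Li, Wang, Wu and Yan \cite[Lemma 5]{lwwy} proved that $f\le \frac{-6\chi}{n-6}$, with equality precisely for edge-to-edge tilings whose vertices all have degree $3$. We call these tilings {\em maximal}. We say that $P$ tiles a topological surface $S$ maximally if it does so for some hyperbolic metric on $S$.

We use the notation of \cite{lwwy}. The corners are $i\in{\bb Z}_n$, the angle at $i$ is $[i]$, and the edge $\bar{i}$ from $i$ to $i+1$ has length $|\bar{i}|$. A vertex with corners $i,j,k$ is written $ijk$, and the same symbol stands for the equality $[i]+[j]+[k]=2\pi$. Statements hold up to rotating and flipping the labels.

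The main theorem of \cite{lwwy} is a computer assisted classification of the heptagons that have a maximal tiling. They form two continuous families
\begin{align*}
7_{2+3}&\colon\ |\bar{0}|=|\bar{6}|,\ |\bar{2}|=|\bar{5}|; && 0^3,\ 126,\ 345;\\
7_{3+3}&\colon\ |\bar{0}|=|\bar{6}|,\ |\bar{1}|=|\bar{3}|,\ |\bar{2}|=|\bar{5}|; && 0^3,\ 136,\ 245;
\end{align*}
together with two sporadic heptagons, each having only two edge lengths. That paper proposes two further problems: polygons with more sides, and non-orientable surfaces $g{\bb P}^2$ of odd genus. We address both, beginning with all $n$ at once.

\begin{definition}
A {\em corner partition} of $P$ is a partition of the corners into singletons and triples, such that:
\begin{itemize}
\item A singleton has angle $\frac{2\pi}{3}$, and its two edges have equal length.
\item A triple has angle sum $2\pi$, and the edge lengths at its corners are $\{a,b\},\{b,c\},\{c,a\}$, for some $a,b,c$ that need not be distinct.
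\end{itemize}
\end{definition}

\begin{definition}
The polygon $P$ is a {\em zigzag polygon} if $n=3k$, and for $i=0,3,\dots,n-3$,
\begin{equation}\label{zig}
|\overline{i-1}|=|\bar{i}|,\qquad [i]+2[i-1]=[i]+2[i+1]=2\pi.
\end{equation}
\end{definition}

\begin{theorem}\label{thm1}
Let $n\ge 7$, and let $P$ be an $n$-gon with no three edges of equal length. Then $P$ tiles some closed hyperbolic surface maximally if and only if $P$ has a corner partition or $P$ is a zigzag polygon. The two cases exclude each other.
\end{theorem}

To list the families, we use a variant of the planar diagrams in \cite{lwwy1,sy}. A {\em diagram} $\alpha$ glues each edge of an $n$-gon either to another edge, in one of the two directions, or to itself by a {\em fold} at the midpoint. We require the corners to be identified in singletons and triples. The result is a closed surface $S_\alpha$. The family $F(\alpha)$ consists of the polygons in which glued edges have equal length, the singletons have angle $\frac{2\pi}{3}$, and the triples have angle sum $2\pi$. These polygons tile ${\bb H}^2$ isohedrally. A polygon with no three equal edges has a corner partition exactly when it belongs to some $F(\alpha)$.

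For $n=7$, the diagrams give $7_{2+3}$ and $7_{3+3}$. For $n=8$, they give the four families in Table \ref{octagon}. Zigzag polygons first appear for $n=9$.

\begin{table}[htp]
\centering
\begin{tabular}{|c|c|c|}
\hline
lengths of $\bar{0},\dots,\bar{7}$ & vertices & dimension\\
\hline\hline
$a\,a\,b\,b\,c\,d\,e\,c$ & $1^3,\ 3^3,\ 024,\ 567$ & 6\\
$a\,a\,d\,c\,b\,b\,e\,c$ & $1^3,\ 5^3,\ 023,\ 467$ & 6\\
$a\,a\,d\,c\,e\,b\,b\,c$ & $1^3,\ 6^3,\ 023,\ 457$ & 6\\
$a\,a\,c\,b\,b\,d\,c\,d$ & $1^3,\ 4^3,\ 026,\ 357$ & 5\\
\hline
\end{tabular}
\caption{The families of octagons in Theorem \ref{thm1}.}
\label{octagon}
\end{table}

The classification can be made for each surface separately.

\begin{theorem}\label{thm2}
Let $n\ge 7$, and let $P$ be an $n$-gon with no three edges of equal length. Let $S$ be a closed surface with $\chi<0$, such that $f=\frac{-6\chi}{n-6}$ is an integer.

If $P$ is a zigzag polygon, then $P$ tiles $S$ maximally if and only if $4\mid f$.

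Otherwise, $P$ tiles $S$ maximally if and only if $P\in F(\alpha)$ for a diagram $\alpha$, such that $3\mid f$ in case $\alpha$ has a singleton, and one of the following holds.
\begin{itemize}
\item[(a)] $S_\alpha$ and $S$ are orientable, and $2\mid f$ in case $\alpha$ has a fold.
\item[(b)] $S_\alpha$ is non-orientable, $S$ is orientable, $2\mid f$, and $4\mid f$ in case $\alpha$ has a fold.
\item[(c)] $S_\alpha$ and $S$ are non-orientable, and both $f$ and $\chi$ are even in case $\alpha$ has a fold.
\end{itemize}
\end{theorem}

The next theorem makes no assumption on the edges. As in \cite{lwwy}, the {\em edge system} $E({\mc T})$ of a tiling consists of the length equalities given by its edges, and the {\em corner system} $V({\mc T})$ consists of the angle equalities given by its vertices. Write $n=3m+\epsilon$, with $\epsilon\in\{0,1,2\}$. Take a tree in the sphere with $m$ vertices of degree $3$ and $m+2$ leaves. Regard $\epsilon$ leaves as singletons, and the other leaves as midpoints of folded edges. Cutting the sphere along the tree gives a diagram $\alpha$, and we call $F(\alpha)$ a {\em tree family}. For $n=7$, the only tree family is $7_{2+3}$.

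\begin{theorem}\label{thm3}
Let $n\ge 7$ and $m=\lfloor n/3\rfloor$. Every maximal tiling ${\mc T}$ by congruent $n$-gons satisfies
\[
\rank E({\mc T})\ge n-2m-1,\qquad \rank V({\mc T})\ge n-2m.
\]
If either is an equality, then the prototile belongs to some $F(\alpha)$.

The set of all $n$-gons that have a maximal tiling has dimension $4m-2$. It is the union of the tree families, each of dimension $4m-2$, and a set of dimension at most $4m-3$.
\end{theorem}

Now we return to heptagons. The regular heptagon of angle $\frac{2\pi}{3}$ tiles every $g{\bb P}^2$ with $g\ge 3$; see \cite{gr}. On the other hand, by \cite[Theorem 4]{lwwy}, neither the sporadic heptagons nor the generic members of $7_{2+3}$ and $7_{3+3}$ tile $g{\bb P}^2$ maximally for odd $g$.

\begin{theorem}\label{thm4}
A heptagon with at least four distinct edge lengths tiles $g{\bb P}^2$, $g\ge 3$, maximally if and only if $g$ is even and one of the following holds.
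\begin{enumerate}
\item The heptagon belongs to $7_{3+3}$.
\item The heptagon belongs to $7_{2+3}$, and $|\bar{3}|=|\bar{4}|$.
\item The heptagon belongs to $7_{2+3}$, and $|\bar{0}|=|\bar{1}|$, $[1]=\frac{2\pi}{3}$.
\end{enumerate}
\end{theorem}

Three edge lengths already allow odd genus.

\begin{theorem}\label{thm5}
Every $7_{2+3}$-heptagon that is symmetric under the flip $i\mapsto -i$ tiles $g{\bb P}^2$ maximally for all $g\ge 4$. These heptagons include a two parameter family of convex heptagons with three distinct edge lengths. Those with three distinct edge lengths do not tile $3{\bb P}^2$ maximally.
\end{theorem}

We end the overview with remarks on earlier work and on what is not proved here.

First, describing isohedral tilings by a gluing rule for one tile is classical \cite[Chapter 6]{gs}. Sun and Yan \cite{sy} used branched coverings to find the surfaces tiled according to a prescribed planar diagram, and Lemma \ref{cover} follows their idea. Their curved edges force the gluing rule. Straight edges do not, and the main work in Theorems \ref{thm1} and \ref{thm2} is the necessity. Our counting builds on the balance condition used in \cite{lwwy}.

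Second, our proofs use no computer. The classification in \cite{lwwy} is needed only for Theorem \ref{thm4}.

Third, Theorem \ref{thm1} becomes false if even one triple of equal edges is allowed. Section \ref{zigzag} gives a decagon that shows this. We do not classify the polygons with three equal edges for $n\ge 8$, beyond Theorem \ref{thm3}. We also do not classify the heptagons with at most three edge lengths on non-orientable surfaces. In particular, we do not know whether a non-regular heptagon tiles $3{\bb P}^2$ maximally.

\section{Edge and Corner Systems for $n$-gons}

\subsection{Half Edge}

Let ${\mc T}$ be a maximal tiling with $f$ tiles. We label each tile by fixing an isometry with $P$. The system $E({\mc T})$ divides the edges of $P$ into classes, which we call {\em letters}. The boundary of $P$ is then a cyclic word, and a corner between the letters $a$ and $b$ is called a corner $(a,b)$. A letter is {\em single} if only one edge has it.

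Cut each edge of $P$ at the midpoint. The corner $i$ has two {\em half edges} $i^-$ and $i^+$, pointing to $i-1$ and $i+1$. Let $x'$ be the other half of the edge containing $x$, so that $(i^+)'=(i+1)^-$. Let $N(x,y)$ be the number of tiles whose half edge $x$ is glued to a half edge labeled $y$. Then
\begin{equation}\label{count}
N(x,y)=N(y,x)=N(x',y'),\qquad \sum_y N(x,y)=f.
\end{equation}
The {\em pair} $xy$ {\em occurs} if $N(x,y)>0$. A {\em vertex figure} records the three corners at a vertex together with the three pairs that join them.

A pair $xx'$ is a {\em fold}. In a tiling, it joins two distinct tiles, because the surface has no cone points. A pair $i^+j^+$ or $i^-j^-$ is {\em twisted}. This means that the orientations given by the labels disagree across the edge. Therefore each vertex figure has zero or two twisted pairs. An edge of $P$ is a {\em mirror} if $xx$ occurs for one of its halves $x$, and hence for both.

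In constructions, we use the following fact. If finitely many copies of $P$ are glued along edges of equal length into a closed connected surface, with three corners of total angle $2\pi$ at every vertex, then the surface is hyperbolic and the tiling is maximal.

\subsection{Diagram}\label{diagram}

A diagram is the same as a perfect matching of the $2n$ half edges that is invariant under $x\mapsto x'$, and joins the corners into cycles of lengths one and three. The surface $S_\alpha$ is orientable if and only if no pair is twisted. Suppose $\alpha$ has $p$ folds, $q$ singletons and $t$ triples, and let $r=2-\chi(S_\alpha)$. The boundary of the polygon becomes a graph in $S_\alpha$ with one face, $t$ vertices of degree $3$, and $p+q$ leaves. The Euler formula gives
\begin{equation}\label{euler}
n=3t+q,\qquad p+q=t+2-2r.
\end{equation}
For $P\in F(\alpha)$, the gluing gives a hyperbolic orbifold $O_\alpha$ with $p$ cone points of order $2$ and $q$ cone points of order $3$. The area of $P$ is $\frac{(n-6)\pi}{3}$, so that $\chi(O_\alpha)=-\frac{n-6}{6}$.

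\begin{lemma}\label{dim}
The family $F(\alpha)$ has dimension $4t-2-r$, and contains convex polygons with no three equal edges.
\end{lemma}

\begin{proof}
The family contains the regular $n$-gon of angle $\frac{2\pi}{3}$. Deforming a member is the same as deforming the hyperbolic structure of $O_\alpha$ and moving the $t$ vertices of degree $3$, while keeping the edges geodesic. The Teichm\"uller space has dimension $-3\chi(S_\alpha)+2(p+q)$ by \cite[Corollary 13.3.7]{thurston}. Adding $2t$ and using \eqref{euler}, we get $4t-2-r$.

At the regular polygon, move one vertex of degree $3$. The gradient of the length of an edge at the vertex is $-u$, $-2u$ or $-u-u'$, where $u,u'$ are the unit directions in which the edge leaves the vertex. These gradients are nonzero, and differ for different edges of the graph. Each edge of the graph has an end of degree $3$. Therefore, in a generic nearby member, only edges glued by $\alpha$ have equal length.
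\end{proof}

\begin{lemma}\label{cover}
If $\alpha$ and $S$ satisfy the conditions in Theorem \ref{thm2}, then every $P\in F(\alpha)$ tiles $S$ maximally.
\end{lemma}

\begin{proof}
It suffices to find an orbifold covering $S\to O_\alpha$ of degree $f$. By Edmonds, Ewing and Kulkarni \cite{eek}, a closed orientable hyperbolic $2$-orbifold $O$ has a connected surface cover of degree $d$ if and only if all cone orders divide $d$ and $d\chi(O)$ is even. In case (a), we apply this to $O_\alpha$ and $d=f$. In case (b), we apply it to the orientation double cover of $O_\alpha$ and $d=\frac{f}{2}$.

Between closed connected non-orientable surfaces, a branched covering with prescribed local degrees exists whenever the Riemann--Hurwitz formula holds and the total branching is even. See \cite[Proposition 3.3 and Theorem 5.1]{eks}, or \cite[Section 2]{pp}. In case (c), the total branching is $\frac{pf}{2}+\frac{2qf}{3}=f\chi(S_\alpha)-\chi$. The left side is even if $p=0$, and the right side is even if $f$ and $\chi$ are even.
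\end{proof}

For $n=7,8$, the equalities \eqref{euler} imply $t=2$ and $r\le 1$. If $r=0$, then the graph is the H-shaped tree. Up to symmetry, there is one way to choose one leaf as a singleton, and there are three ways to choose two. These give $7_{2+3}$ and the first three rows of Table \ref{octagon}. If $r=1$, then the graph has a one-sided cycle of length $1$ or $2$. Length $2$ gives $7_{3+3}$ and the last row. Length $1$ gives a subfamily of a tree family, because the two edges forming the loop can be folded instead. For $n=7$, this is the second case of Theorem \ref{thm4}.

\subsection{Zigzag Polygon}\label{zigzag}

Let $AB$ be a side of a convex polygon with right angles at $A$ and $B$. Move $A,B$ along the neighboring sides by a small distance $h$, to $A_1,B_1$. Let $C$ be the point outside the polygon, at height $h$ over the midpoint of $AB$. We put a {\em tent} on $AB$ by replacing the path $A_1ABB_1$ with $A_1CB_1$. The half turn about the quarter point of $AB$ near $A$ exchanges $A_1$ and $C$. Therefore the new angles are $\pi-\theta,2\theta,\pi-\theta$ for some $\theta$.

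Putting tents on alternate sides of a right angled $2k$-gon, $k\ge 3$, gives a zigzag polygon. For generic small heights, it is convex and has no three equal edges.

\begin{proposition}\label{zigprop}
A zigzag polygon with $n\ge 9$ and no three equal edges has no corner partition. It tiles a closed surface with $\chi<0$ maximally if and only if $f=\frac{-6\chi}{n-6}$ is a multiple of $4$.
\end{proposition}

\begin{proof}
The edge lengths are $a_1a_1b_1\cdots a_ka_kb_k$, where the $a_j$ are distinct and differ from all the $b_j$. Three corners can fit along their edges only if the three edges are $a_j,a_j,a_j$, or $a_j,a_j,b$ with $b\in\{b_{j-1},b_j\}$. Thus a corner partition requires $b_{j-1}=b_j$ for all $j$, which gives three equal edges.

Double $P$ along the $k$ edges $b_j$. We get a sphere with $k$ holes. Each boundary circle has four equal edges, and by \eqref{zig}, its angles alternate between $[i]$ and $2\pi-[i]$. Take two copies, and glue the corresponding circles so that each angle $[i]$ meets an angle $2\pi-[i]$. This is a maximal tiling with four tiles. Since each circle can be glued in either direction, we get both an orientable and a non-orientable surface. Each has covers of every degree with the same orientability. This proves the sufficiency.

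Conversely, consider any maximal tiling by $P$. Two $b$-edges glued together have neighbors of equal length at both ends. Since $k\ge 3$, each $b$-edge is always glued as a mirror. The vertices at the $b$-edges use all the corners. Therefore the $f$ edges of length $a_1$ in the tiling form disjoint circles, and $b$-edges leave each circle alternately on its two sides. In particular, a one-sided circle has odd length. Now cut along the circles. Along a resulting boundary circle, a $b$-edge appears at every second vertex, and its label alternates between $b_k$ and $b_1$. Hence the length of the boundary circle is divisible by $4$. It follows that all the circles are two-sided, with lengths divisible by $4$. This proves $4\mid f$.
\end{proof}

A variation shows that the hypothesis of Theorem \ref{thm1} is needed. Take a convex path of three edges of length $c$, continued by two rays, with all four angles $\frac{2\pi}{3}$. For large $c$, the lines of the rays have a common perpendicular. Use it as a side of a right angled hexagon, whose other two alternate sides are so short that they lie far along the rays. Replace the perpendicular by the path, and put generic tents on the two short sides. We get a convex decagon $b_1a_1a_1b_2a_2a_2b_3ccc$ with six distinct lengths. It has no corner partition, since the corner $(a_1,b_2)$ belongs to no triple.

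Take six doubles of the decagon along $b_1,b_2,b_3$. Glue the $a_1$-circles in pairs as above, and likewise the $a_2$-circles. Each $c$-circle has six edges, with the angles $\frac{2\pi}{3},\frac{2\pi}{3},\frac{4\pi}{3}$ repeated twice. Three such circles fit together as the three face boundaries of a planar theta graph with trisected edges. Two theta graphs close up the surface, and any component has a maximal tiling by the decagon.

\section{Tilings without Three Equal Edges}\label{two}

In this section, ${\mc T}$ is a maximal tiling in which each letter belongs to at most two edges of $P$. This holds if $P$ has no three equal edges. A corner $(a,a)$ is {\em isosceles}, and its two edges are {\em legs}. If an isosceles corner $i$ appears twice at a vertex, then all three edges there have the same letter, and the vertex is $i^3$.

\begin{lemma}\label{mirror}
If there is a mirror, then $P$ is a zigzag polygon, and there are at most $\frac{2n}{3}$ letters.
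\end{lemma}

\begin{proof}
At a vertex with a pair $xx$, the third corner is isosceles. Therefore both neighbors of a mirror in $P$ are legs.

We first show that a leg is not a mirror. Suppose a leg of the corner $i$ is a mirror. Then $i^3$ occurs. Each of $i^-,i^+$ appears three times at $i^3$. Hence $i^-i^+$ occurs, and $N(i^-,i^-)=N(i^+,i^+)$. So both legs are mirrors, and the word around $i$ is $ccbbaa$. By \eqref{count}, the pair $(i-1)^+(i+1)^-$ occurs. The third corner at its vertex is $(c,a)$. There is no such corner for $n\ge 7$, a contradiction.

Now let $\overline{i-2}$ be a mirror. Since it is not a leg, $i$ is isosceles, and the vertex $(i-1)^2i$ occurs. By \eqref{count}, the pairs $(i-1)^+i^+$ and $i^-(i+1)^-$ occur equally often. The first appears once at each vertex $(i-1)^2i$, and the second appears once at each vertex $(i+1)^2i$. Elsewhere they can only appear together, at vertices $(i-1)i(i+1)$. Therefore $(i+1)^2i$ occurs. This gives \eqref{zig} at $i$, and shows that $\overline{i+1}$ is a mirror.

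Repeating the argument, every third edge is a mirror, and the edges between are legs. Since no leg is a mirror, $n$ is divisible by $3$, and the lemma follows.
\end{proof}

Suppose there is no mirror. A single letter is always folded. For a letter with four half edges $x_1,x_2,x_3,x_4$, adding two row sums in \eqref{count} and subtracting the other two gives
\begin{equation}\label{opposite}
N(x_1,x_2)=N(x_3,x_4).
\end{equation}
So the pairs of the letter occur in perfect matchings. There are three matchings: one folds both edges, one is twisted, and one is neither. All three are invariant under $x\mapsto x'$. The letter is {\em free} if more than one matching occurs.

\begin{lemma}\label{block}
If there is no mirror, then the corners of $P$ are divided into blocks of the following kinds, such that the corners at each vertex belong to one block.
\begin{enumerate}
\item One corner $i$, forming the vertex $i^3$ with pairs $i^-i^+$.
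\item Three corners, forming one vertex figure that occurs $f$ times.
\item The three corners inside a subword $baab$. They form a vertex in two ways, one folding $a$ and the other twisting $a$.
\item Six corners $(a,b),(a,b),(a,c),(b,c),(a,d),(b,d)$, with $a,b,c,d$ distinct. They form two vertices, with letters $abc$ and $abd$, in two ways that differ by exchanging the corners $(a,b)$.
\end{enumerate}
Call the two ways in kinds 3 and 4 the {\em states} of the block. The figures in one state occur equally often, and the counts $f_0,f_1>0$ for the two states satisfy $f_0+f_1=f$. The free letters are exactly $a$ in kind 3, and $a,b$ in kind 4.
\end{lemma}

\begin{proof}
Without mirrors, a corner repeated at a vertex must be isosceles. Let $i$ be isosceles, in the subword $baac$. A vertex containing $i$ is then $i^3$ or $(i-1)i(i+1)$, and the second requires $b=c$. If both occur, then $(i-1)^+(i+1)^-$ occurs, at a vertex whose third corner is $(b,b)$. This is impossible for $n>4$. Therefore $i$ belongs to a block of kind 1, 2 or 3. All the other vertices have three distinct letters. If such a vertex has no free letter, then any one of its corners determines the whole figure, and we get a block of kind 2.

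It remains to consider a free letter $a$ that does not come from kind 3. All the vertices at $a$-edges have three distinct letters. The four half edges of $a$ belong to four corners $(a,b_1),\dots,(a,b_4)$. We number them so that the cyclically consecutive ones form occurring pairs. Then $b_j\ne b_{j+1}$, and there are corners $(b_j,b_{j+1})$.

Suppose the $b_j$ are not distinct, say $b_1=b_3=b$. The first and third half edges are not paired. By \eqref{opposite}, neither are the second and fourth. If $b_2=b_4=c$, then all $2f$ vertices at $a$-edges have letters $abc$. So $P$ has two corners of each type $(a,b),(a,c),(b,c)$, which forces $n=6$. Hence $c=b_2$ and $d=b_4$ are distinct. There are $f$ vertices with letters $abc$ and $f$ with letters $abd$. Since $b$ has only four half edges, the corners $(b,c)$ and $(b,d)$ are unique. We get a block of kind 4, and the counts follow from \eqref{opposite}.

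Suppose the $b_j$ are distinct. We derive a contradiction. The vertices with letters $ab_jb_{j-1}$ and $ab_jb_{j+1}$ share the unique corner $(a,b_j)$. Therefore $b_j$ is free, and is not a free letter of a block of kind 3 or 4. So $b_j$ is in the same situation as $a$, and by connectedness, so is every letter. Let $G$ be the graph with the letters as vertices and the corners as edges. It is simple, connected and $4$-regular, and the neighbors of each vertex contain a $4$-cycle.

Such a graph is $K_5$ or the octahedron (compare the more general classification in \cite{pr}). Indeed, the fourth neighbor $z$ of $b_2$ is adjacent to two of $a,b_1,b_3$. If $b_1b_3$ is an edge, then this forces $z=b_4$ and $G=K_5$. The case that $b_2b_4$ is an edge is symmetric. If neither is an edge, then $z$ is not adjacent to $a$. So it is adjacent to $b_1,b_3$, and by the same argument at $b_1$, also to $b_4$. Then $G$ is the octahedron. In both cases, a vertex figure is the same as a triangle of $G$.

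For the octahedron, color the triangles alternately black and white. At each letter, the white triangles give one matching and the black triangles give another. Since matchings are invariant under $x\mapsto x'$, the two ends of an edge of ${\mc T}$ have the same color. Then only one color occurs, and $a$ is not free, a contradiction.

For $K_5$, we have $n=10$. By \eqref{opposite}, two triangles with exactly one common letter occur equally often. This relation connects all ten triangles, so all ten occur. Each corner lies in three triangles, and the triangles at the two ends of an edge of a tile determine each other. Therefore the tiles fall into three classes, and the class of a tile determines, and is determined by, the triangle at any one corner. Identify the tiles in each class. We get a connected closed surface made of three decagons, with ten vertices of degree $3$. Each edge of $P$ is folded in exactly one class, and the other twenty edges of the decagons are glued in pairs. A fold contributes one edge and one midpoint. So the Euler characteristic is $10-10+3=3$, which is impossible.
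\end{proof}

Choose one state in each block of kinds 3 and 4. This selects one matching for each letter, and hence a diagram $\alpha$. We call these diagrams {\em available}. Since the selected figures occur in ${\mc T}$, we have $P\in F(\alpha)$ for every available $\alpha$.

\begin{proof}[Proof of Theorem \ref{thm1}]
The necessity follows from Lemmas \ref{mirror} and \ref{block}. Conversely, a corner partition gives a perfect matching of the half edges that respects lengths. Each length has two or four half edges, so the matching is automatically invariant under $x\mapsto x'$. It is therefore a diagram $\alpha$ with $P\in F(\alpha)$. By Lemma \ref{cover}, twelve copies of $P$ tile the orientable surface of genus $n-5$. The rest is Proposition \ref{zigprop}.
\end{proof}

\section{Tilings of a Given Surface}

By Lemma \ref{cover} and Proposition \ref{zigprop}, it remains to prove the necessity in Theorem \ref{thm2} when $P$ is not a zigzag polygon. Let ${\mc T}$ be a maximal tiling of $S$ by such a $P$. It has no mirror, but it may mix the states of the blocks, so it need not cover any $O_\alpha$.

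We say a state {\em folds}, or is {\em twisted}, if its matching at some free letter of the block has this property. The two states give different matchings at each free letter. Therefore an edge of ${\mc T}$ with a free letter has the same state at both ends, which we call the state of the edge.

\begin{lemma}\label{nofold}
Let ${\mc A}$ be a set of tiles, such that two tiles joined by a fold are both inside or both outside ${\mc A}$. If a state folds an edge $e$ of $P$, then an even number of tiles in ${\mc A}$ have $e$ in this state. If $|{\mc A}|$ is odd, then some available diagram has no fold.
\end{lemma}

\begin{proof}
The tiles in the first statement are paired off along $e$. Now let $|{\mc A}|$ be odd. For the same reason, a letter that is not free cannot be folded. In each block of kind 3 or 4, fix a corner $(a,a)$ or $(a,b)$, and choose the state that this corner takes in an odd number of tiles of ${\mc A}$. A matching that folds one edge of a letter folds both. So the chosen state does not fold, by the first statement.
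\end{proof}

\begin{lemma}\label{twist}
Suppose all twisted pairs in ${\mc T}$ have free letters. If one state of a block is twisted, then it is twisted at every free letter of the block, and the other state folds and is not twisted.
\end{lemma}

\begin{proof}
This is clear for kind 3. For kind 4, the letter $c$ is not twisted, and the figure $abc$ has an even number of twisted pairs. So a state is twisted at both or neither of $a,b$. Each letter has only one twisted matching, so the other state is not twisted. If it did not fold, then for both $a$ and $b$, the folding matching would be the unused one, which pairs the two corners $(a,b)$. These corners would be joined by two edges of $P$, which is impossible.
\end{proof}

The next lemma extends \cite[Proposition 7]{lwwy}, which was proved by using signs of permutations.

\begin{lemma}\label{parity}
If $f$ is even, then $\chi$ is even.
\end{lemma}

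\begin{proof}
The twisted edges of ${\mc T}$ form disjoint circles. Cutting along them gives an orientable surface, whose Euler characteristic has the parity of the number of its boundary circles. Therefore $\chi$ has the parity of the number of one-sided circles.

The two sides of a twisted edge have different edge labels. Call the side with the smaller label, in $\{0,\dots,n-1\}$, the upper side. At a vertex on a circle, the third edge selects a side of the circle. Let $\phi$ be the number of the two twisted pairs at the vertex for which this side is the upper side. Let $\phi=0$ at the other vertices. Then $\phi$ depends only on the vertex figure. A circle is one-sided exactly when the selected sides disagree across an odd number of its edges. Hence
\[
\chi\equiv\sum_{\text{vertices}}\phi \pmod 2.
\]
The same argument gives the same formula for $S_\alpha$.

Blocks of kinds 1 and 2 contribute even numbers to the sum. Any other block contributes $f_0\phi_0+f_1\phi_1$, where $\phi_0,\phi_1$ are the sums of $\phi$ over the figures in its two states. This is even if $f_0,f_1$ are even. Otherwise both are odd, and neither state folds, by Lemma \ref{nofold}. Changing the state of this block in an available diagram then preserves $p,q,t$. By \eqref{euler}, it preserves $\chi(S_\alpha)$. So $\phi_0\equiv\phi_1$, and the contribution is again even.
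\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
If there is a singleton $i$, then $i^3$ occurs $\frac{f}{3}$ times, so $3\mid f$. We need an available diagram satisfying (a), (b) or (c).

Suppose $S$ is non-orientable. Then a twisted pair occurs, and some available diagram contains it. If $f$ is even, then this diagram satisfies (c), by Lemma \ref{parity}. If $f$ is odd, then Lemma \ref{nofold} gives an available $\alpha$ without folds. If $\alpha$ had no twisted pair, then neither would ${\mc T}$, by Lemma \ref{twist}. So $\alpha$ satisfies (c).

Suppose $S$ is oriented. Let $f_+,f_-$ be the numbers of positively and negatively oriented tiles. If a twisted pair has a letter that is not free, then it gives a bijection between the two kinds of tiles. So $f=2f_+$, and every available $S_\alpha$ is non-orientable. Either $4\mid f$, or Lemma \ref{nofold}, applied to the positive tiles, gives a diagram without folds. We get (b).

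Finally, suppose $S$ is oriented and all twisted pairs have free letters. By Lemma \ref{twist}, some available $S_\alpha$ is orientable. This gives (a) for even $f$. Let $f$ be odd. Suppose a state is twisted. The other state folds the two edges $e_1,e_2$ of a free letter. By Lemma \ref{nofold}, the number of positive tiles with $e_1$ in the twisted state has the parity of $f_+$, and the number of negative tiles with $e_2$ in the twisted state has the parity of $f_-$. The gluing shows that the two numbers are equal, contrary to $f$ being odd. Hence every available $S_\alpha$ is orientable, and Lemma \ref{nofold} gives (a).
\end{proof}

\section{Tilings of Minimal Rank}

In this section, ${\mc T}$ is any maximal tiling, and $n=3m+\epsilon$. Let $L=n-\rank E({\mc T})$ be the number of letters, and let $D=n-\rank V({\mc T})$ be the number of free angle parameters.

\subsection{Edge System}

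\begin{lemma}\label{edge}
We have $L\le 2m+1$. In case of equality, each letter belongs to at most two edges.
\end{lemma}

\begin{proof}
Give each occurring vertex figure the weight equal to its count divided by $f$. Then each corner has total weight $1$, counted with multiplicity, and the set of pairs in the figures is invariant under $x\mapsto x'$. We prove the lemma by induction, for all $n\ge 1$ and all sets of positively weighted figures with these two properties, the letters being defined by the pairs. The cases $n=1,3$ are trivial. For $n=2$, three corners $(a,b)$ cannot form a figure unless $a=b$, so $L=1$.

Let $n\ge 4$. Suppose a corner $i$ lies between single letters $b,c$, in the subword $ubcv$. As in \cite[Lemma 6]{lwwy}, a figure containing $i$ must consist of $i-1,i,i+1$, with $b,c$ folded and with the pair $(i-1)^-(i+1)^+$. It has weight $1$, so no other figure contains these corners. Then $(i-2)^+$ and $(i+2)^-$ are paired only with each other, and the letter $u=v$ has exactly two edges. Delete the three corners and their figure, and regard $(i-2)^+,(i+2)^-$ as the halves of a new edge. We get weighted figures for an $(n-3)$-gon with $L-2$ letters, and the induction applies.

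Otherwise, each figure has at most one pair with a single letter. The figures containing a given single letter have total weight $1$, and all the figures have total weight $\frac{n}{3}$. So the number $s$ of single letters is at most $m$, and $2L\le n+s\le 4m+2$. The first inequality is strict if some letter has three or more edges.
\end{proof}

\subsection{Corner System}

\begin{lemma}\label{corner}
We have $D\le 2m$. In case of equality, $P$ belongs to some $F(\alpha)$.
\end{lemma}

\begin{proof}
Regard a vertex as the vector in ${\bb R}^n$ counting its corners. The vector $(1,\dots,1)$ is a positive combination of the vertices of ${\mc T}$. By Carath\'eodory's theorem, it is a positive combination of a linearly independent subset $W$. Divide $W$ into components, by joining vertices with a common corner. For a component with $\rho$ vertices and $c$ corners, call $3\rho-c$ its excess.

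If a corner appears only once in a component, counting multiplicity, then its vertex has coefficient $1$. So the component is one triple of distinct corners, with excess $0$. Otherwise $3\rho\ge 2c$, and also $\rho\le c$. The excess is then $2$ for $c=1$, is $4$ for $c=2$, is $3$ or $6$ for $c=3$, and is at least $5$ for $c\ge 4$. The total excess $3|W|-n$ is congruent to $2\epsilon$ modulo $3$, and is not $1$. So it is at least $2\epsilon$. This gives $\rank V({\mc T})\ge m+\epsilon$, which is $D\le 2m$.

Suppose the equality holds. Then $W$ spans $V({\mc T})$, and the components are $m$ triples and components with $\rho=c\le 2$. The latter consist of $\epsilon$ {\em special} corners, of angle $\frac{2\pi}{3}$. Every vertex of ${\mc T}$ is one of the triples, or consists of special corners.

Give each triple its own color, and give the special corners one more color $O$. The {\em type} of a half edge $x$ consists of the colors of $x$ and $x'$, in this order. Glued half edges have the same type. At a vertex of a triple color $U$, the six half edges are distinct and are matched. Therefore each type $(U,U')$ has an even number of half edges. The number is not six, since $n\ge 7$ and $O$ has at most four half edges.

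Two special corners are not adjacent, for otherwise a vertex of color $O$ would have exactly three half edges of type $(O,O)$. Hence every edge has an end of a triple color, and there is no mirror. If $\epsilon>0$, then a vertex of color $O$ repeats a corner $i$, so $i^-i^+$ occurs. If there is a second special corner $j$, then the evenness implies that $j^-,j^+$ have the same type.

For each nonempty type, choose a matching of its two or four half edges that contains an occurring pair. For the types $(O,U)$, we use $i^-i^+$ and $j^-j^+$. We make the choices for $(U,U')$ and $(U',U)$ correspond under $x\mapsto x'$, which is automatic for $U=U'$. A triple color has at most one type with four half edges. Therefore the chosen pairs at this color form a vertex figure of ${\mc T}$. We get a diagram $\alpha$. Since every edge has an end of a triple color, all the chosen pairs occur, and $P\in F(\alpha)$.
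\end{proof}

\subsection{Dimension}

\begin{proof}[Proof of Theorem \ref{thm3}]
The inequalities are Lemmas \ref{edge} and \ref{corner}. If $L=2m+1$, then Section \ref{two} applies, and there is no mirror by Lemma \ref{mirror}. So $P$ belongs to some $F(\alpha)$ in both cases of equality.

There are finitely many systems $E({\mc T})\cup V({\mc T})$, and every polygon satisfying one of them has a maximal tiling. These polygons form semialgebraic sets in the coordinates $e^{|\bar{i}|/2}$ and $\cos\frac{[i]}{2}$. By Lemma \ref{dim}, the tree families have dimension $4m-2$, and every other $F(\alpha)$ has smaller dimension. It remains to consider a system with $L\le 2m$ and $D\le 2m-1$.

The lengths and angles vary in an affine space of dimension $L+D$. A polygon also satisfies the closing equation (see \cite[Section 6.1]{lwwy})
\[
\prod_{i=0}^{n-1}R(\pi-[i])T(|\bar{i}|)=\pm I,\quad
R(v)=\begin{pmatrix}\cos\frac{v}{2}&-\sin\frac{v}{2}\\ \sin\frac{v}{2}&\cos\frac{v}{2}\end{pmatrix},\quad
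T(u)=\begin{pmatrix}e^{u/2}&0\\0&e^{-u/2}\end{pmatrix}.
\]
Let $M$ be the product without the last factor $T$. Then $M_{12}=0$. The affine space contains the line on which all angles are $\frac{2\pi}{3}$ and all lengths are $u$. On this line, $|M_{12}|$ is asymptotic to $\frac{1}{2}(\frac{\sqrt{3}}{2}e^{u/2})^{n-1}$ as $u\to\infty$. So the analytic function $M_{12}$ is not identically zero, and the polygons form a set of dimension at most $L+D-1$. This is enough unless $L=2m$ and $D=2m-1$.

In this last case, suppose there is a single letter, and make it the last edge. Then $M$ depends only on the other $L+D-1$ parameters, and determines the length of this edge. The dimension is at most $L+D-2=4m-3$. If there is no single letter, then $n\ge 2L=4m$. So $n=8$, each letter has two edges, and Section \ref{two} puts the polygons in the families $F(\alpha)$.
\end{proof}

\section{Tilings of Non-orientable Surfaces by Heptagons}

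The diagram of $7_{2+3}$ has the pairs
\[
0^-0^+;\qquad 1^-6^+,\ 1^+2^-,\ 2^+6^-;\qquad 3^-5^+,\ 3^+4^-,\ 4^+5^-.
\]
We call these pairs and their figures {\em standard}. A tiling with only standard pairs is orientable. The orbifold $O$ of the diagram is a sphere, with a cone point of order $3$ at the corner $0$, and cone points of order $2$ at the midpoints of $\bar{1},\bar{3},\bar{4}$.

A disk with two cone points of order $2$ has the infinite dihedral group as orbifold group. Its connected finite covers without cone points are therefore the annuli $A_j$ of degree $2j$, in which each boundary circle has degree $j$.

\subsection{At Least Four Edge Lengths}

\begin{proof}[Proof of Theorem \ref{thm4}]
By Section \ref{diagram}, the non-orientable diagrams for $n=7$ are those of the first two cases, and both have a fold. So Lemma \ref{cover} gives the sufficiency in these cases, and Theorem \ref{thm2} gives the necessity if there are no three equal edges.

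For the third case, cut $O$ along an arc inside $P$ from the corner $2$ to the corner $6$. We get a disk with cone orders $2,3$ and a disk with cone orders $2,2$. The rotation group of the tetrahedron gives a twelve fold cover of the first disk by a sphere with four holes, each boundary circle having degree $3$. Attach two annuli $A_3$. Since $\bar{6},\bar{0},\bar{1}$ have equal length and $[0]=[1]$, each circle can be attached in either direction, with the labels of each heptagon read from its part in the annulus. The edge lengths and angle sums are correct for both directions. Reversing one circle gives a maximal tiling of $4{\bb P}^2$, and its covers give all even $g$.

It remains to prove the necessity when three edges are equal. By \cite[Theorem 1]{lwwy}, the heptagon belongs to $7_{2+3}$, because the other families cannot have both three equal edges and four lengths. The lengths at the corners $0,\dots,6$ are
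\[
(a,a),\ (a,u),\ (u,b),\ (b,v),\ (v,w),\ (w,b),\ (b,a).
\]
There is exactly one equality among $a,b,u,v,w$, and it involves $a$ or $b$.

Suppose $a=v$ or $a=w$. There is no corner $(b,b)$. So the corner $2$ always meets $1$ and a corner $(a,b)$. Likewise, the two corners at the other edge of unrepeated length always meet each other and a corner $(a,b)$. These $2f$ vertices use all the corners $1,\dots,6$, and the remaining vertices are $0^3$. No vertex repeats $1$ or $6$, so all the pairs at $0^3$ are $0^-0^+$. Then $1$ always meets $6$, and all the figures are standard.

Suppose $b=v$ or $b=w$. One of $\bar{3},\bar{4}$ has unrepeated length, and both its neighbors have length $b$. The $f$ vertices at this edge each contain the only corner $(b,b)$, so they use all the corners $3,4,5$. Then $2$ always lies in the standard figure $126$. By \eqref{count}, we get $N(0^-,0^+)=N(3^-,5^+)=f$. Thus each of those $f$ vertices contains $3$ and $5$, hence also $4$, and all the figures are standard.

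Suppose $a=b$, $b=u$ or $a=u$. Then $4$ always lies in the standard figure $345$, so $N(2^+,6^-)=f$. Call the $f$ vertices with this pair {\em marked}. Their third corner is $0$ or $1$, and has lengths $(a,u)$. The remaining vertices contain only $0$ and $1$. If $a\ne u$, then all the figures are standard. If $a=u$ and $[1]\ne\frac{2\pi}{3}$, then the angle sums allow only $126$ and $0^3$ among these vertices, and the figures are standard as in the first case.

We are left with the third case of the theorem, and need to show that $\chi$ is even. The arcs from $2$ to $6$ in all the tiles form disjoint circles. They separate the surface into a part $S_1$ containing the edges $\bar{6},\bar{0},\bar{1}$, and an orientable part $S_2$. The corners $0,1$ of one tile are not both at marked vertices, for otherwise $\bar{0}$ would be glued to an edge with both ends in $\{2,6\}$. By counting, exactly one of them is. If it is $0$, then we reverse the labels $6,0,1,2$ on the piece of this tile in $S_1$. Now the corners at unmarked vertices of $S_1$ are precisely those labeled $0$. So $1^-$ leads to an unmarked vertex and is glued to $6^+$, while $1^+$ leads to a marked vertex and is glued to $2^-$. Hence $S_1$ is also orientable. Since $S_1,S_2$ have the same number of boundary circles, $\chi=\chi(S_1)+\chi(S_2)$ is even.
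\end{proof}

\subsection{Odd Genus}

\begin{proof}[Proof of Theorem \ref{thm5}]
The quadrilaterals with angles $\frac{\pi}{3},\frac{\pi}{2},\frac{\pi}{2},\frac{\pi}{2}$ form a one parameter family. Reflecting one across a side at the acute corner gives a symmetric pentagon, with apex angle $\frac{2\pi}{3}$ and four right angles. Put tents of the same small height on the two sides next to the base. We get a two parameter family of convex symmetric $7_{2+3}$-heptagons, with
\begin{gather*}
|\bar{0}|=|\bar{6}|=a,\qquad |\bar{1}|=|\bar{2}|=|\bar{4}|=|\bar{5}|=b,\qquad |\bar{3}|=v,\\
[0]=\tfrac{2\pi}{3},\qquad [1]=[3]=[4]=[6]=\pi-\theta,\qquad [2]=[5]=2\theta.
\end{gather*}
For generic heights, $a,b,v$ are distinct.

Let $P$ be any symmetric $7_{2+3}$-heptagon. Its axis runs from the corner $0$ to the midpoint of $\bar{3}$. Cutting $O$ along the axis gives a disk $\Delta$ with two cone points of order $2$. The boundary is geodesic, except for one corner of angle $\frac{2\pi}{3}$. Each boundary circle of its cover $A_j$ has $j$ such corners.

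Suppose a cubic graph $\Gamma$ divides a closed surface into two open disks, each with $j$ sides. Remove the disks, and attach $A_j$ with its corners at the vertices of $\Gamma$. Along each half of an edge of $\Gamma$, two halves of $P$ meet along their axes, with both apexes at the vertex of $\Gamma$. By the symmetry, they form a copy of $P$. We get a maximal tiling of a surface of Euler characteristic $\chi(\Gamma)$, which is non-orientable if the original surface is.

To find $\Gamma$, start with the equator of the sphere. We may insert a crosscap into a hemisphere in two ways.
\begin{itemize}
\item[(i)] Add an edge through the crosscap, with ends at two consecutive new vertices on the equator. This hemisphere gains $4$ sides, and the other gains $2$.
\item[(ii)] Add the core circle of the crosscap, and join it by an edge to the equator. This hemisphere gains $5$ sides, and the other gains $1$.
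\end{itemize}
Each operation keeps both faces open disks, and lowers $\chi(\Gamma)$ by $1$. For $g=2l+2$ with $l\ge 1$, apply (i) $l$ times in each hemisphere. Both faces have $6l$ sides. For $g=2l+5$ with $l\ge 0$, apply (i) $l+2$ times in the north, and apply (i) $l$ times and (ii) once in the south. Both faces have $6l+9$ sides. In each case $\chi(\Gamma)=2-g$, and we get a maximal tiling of $g{\bb P}^2$.

Finally, suppose $a,b,v$ are distinct, and consider any maximal tiling by $P$. Each half of a tile has corners $X=(a,b)$, $Y=(b,b)$, $Z=(b,v)$. There are $f$ vertices at edges of length $v$, and each is $YZZ$. Call a half tile {\em inner} if its $Y$ is at such a vertex, and {\em outer} otherwise. There are $f$ of each kind.

The edge from $Y$ to $X$ of an inner half is glued to an edge from $Z$ to $Y$. The vertex at the far end must be $XXY$, so the second half is outer. This gives an injection, and hence a bijection, from inner halves to outer halves. The resulting $f$ vertices $XXY$ use all the corners $X$, so the remaining vertices are $0^3$. The edge from $Y$ to $Z$ of an inner half is glued to an edge from $Z$ to $Y$, which belongs to an inner half. Similarly, the edge from $Y$ to $X$ of an outer half is glued to the edge from $X$ to $Y$ of an outer half. Relabel $X,Y,Z$ as $1,2,3$ in outer halves, and as $6,5,4$ in inner halves. Then all the vertices $XXY$ and $YZZ$ have standard figures.

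Therefore the axes form a cubic graph $\Gamma$ with $\frac{f}{3}$ vertices, and the surface cut along $\Gamma$ covers $\Delta$. So it is a union of annuli $A_j$, and the boundary circles of a neighborhood of $\Gamma$ come in pairs of equal length. For $3{\bb P}^2$, we have $f=6$, and $\Gamma$ is the theta graph or the dumbbell graph. Its neighborhood has at most three boundary circles, so there must be two, each of length $3$. But all closed walks in the theta graph have even length, and a boundary circle along the bridge of the dumbbell has length at least $4$. This contradiction completes the proof.
\end{proof}

\end{document}
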